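\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\bx}{\mathbf x}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}

\title{On the exact accuracy of the likelihood ratio test for sphericity\\ with four moments and any dimension below the sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact order of the error in the normal approximation to the corrected likelihood ratio statistic for sphericity. The entries are real and i.i.d.\ with a finite fourth moment, and nothing else is assumed. For all dimensions $p$ and sample sizes $n$ with $p<n$, the Kolmogorov distance is bounded above and below by constant multiples of one explicit quantity. The result covers $p/n\to0$, $p/n\to1$, discrete populations and populations with no moment beyond the fourth. We also identify the leading term of the error. It is the sum of an Edgeworth polynomial and a Poisson-type term produced by the large entries. Finally, we show that the slow convergence for $p$ close to $n$ is removed by using a shift of the exact normal-theory distribution.
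\end{abstract}

\section{Introduction}

Let $Y_1,\ldots,Y_n$ be centred $p$-dimensional observations with covariance matrix $\Sigma_p$, and let $S_n=n^{-1}\sum_jY_jY_j^\top$. The likelihood ratio test of the hypothesis $H_0$ that $\Sigma_p$ is a multiple of $I_p$ is due to Mauchly \cite{Mau}. It rejects for large values of
\[
\cL=p\log(p^{-1}\tr S_n)-\log\det S_n .
\]
For normal data and fixed $p$, the statistic $n\cL$ has a chi-square limit, whose accuracy is described by the Box--Bartlett expansion \cite[Chapter 10]{And}.

Wang and Yao \cite{WY} corrected this test for large dimensions. Suppose that $Y_j=\Sigma_p^{1/2}X_j$, where the $p\times n$ matrix $X=(X_1,\ldots,X_n)$ consists of independent copies of a real variable $x$ with
\begin{equation}\label{ass}
\E x=0,\qquad \E x^2=1,\qquad \E x^4=3+\beta<\infty .
\end{equation}
Put $y=p/n$ and
\begin{equation}\label{musigma}
\mu=p+\Big(n-p-\frac12\Big)\log(1-y)+\frac{\beta y}2,\qquad \sigma^2=-2\log(1-y)-2y .
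\end{equation}
Their Theorem 2.1, derived from the central limit theorems of \cite{BS,PZ}, states that $T=(\cL-\mu)/\sigma$ is asymptotically $N(0,1)$ under $H_0$ when $y$ has a limit in $(0,1)$. The worst error in the level of the resulting test is
\[
\Delta=\sup_z|\P(T\le z)-\Phi(z)| .
\]

For normal data the moments of the likelihood ratio are explicit, and much is known. Limit theorems allowing $p/n\to1$ or $p/n\to0$ are given in \cite{JY,JQ}, and Edgeworth expansions with error bounds in \cite{Wak,SN}. For other populations, Cui, Hu, Bai and Hu \cite{CHBH} obtained the rate $n^{-1/2+\kappa}$, for every $\kappa>0$, for linear spectral statistics. They assume proportional growth, ten moments and $\beta=0$. Related rates are those of Chatterjee \cite{Cha} for smooth entries and of Bao and He \cite{BH} for Wigner matrices. The logarithmic law for square and nearly square matrices is proved in \cite{NV,BPZ,WHP}. For the determinant of a square matrix, Liu, Shao, Shi and Xu \cite{LSSX} recently found the optimal, logarithmic, Berry--Esseen rates.

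The aim of this paper is to find the order of $\Delta$ for every population satisfying \eqref{ass} and every pair $p<n$. Our upper and lower bounds match for each single population, in the manner of Hall's results for sums of independent variables \cite{Hall}. They show how the dimension, the gap $n-p$ and the tail of $x$ each limit the accuracy of the test.

As for the method, we do not use contour integrals, which are not suited to $p/n\to1$. We expose $X$ row by row, following Girko's method of perpendiculars \cite{Gir,NV,BPZ}. At low frequencies, the conditional characteristic function of each row is deterministic to a higher order than the error we want to identify. At high frequencies we freeze everything except random signs in the last rows and use the symmetrization argument of Weyl and G\"otze \cite{Got}. This is why no Cram\'er condition is needed.

Section~\ref{sec:main} states the results and derives them from two lemmas. The lemmas are proved in Section~\ref{sec:proofs}. Section~\ref{sec:end} has some final comments, and the Appendix collects inequalities for quadratic forms.

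\section{The accuracy of the corrected test}\label{sec:main}

Throughout, $H_0$ and \eqref{ass} hold and $1\le p<n$. By scale invariance we take $\Sigma_p=I_p$. If $S_n$ is singular we set $\cL=+\infty$. We write $\nu_K=\E|x|^K$, $D=n-p$ and $g(v)=v-\log(1+v)$. The notation $A\ls B$ or $A=O(B)$ means $|A|\le CB$, where $C$ depends only on $\nu_4$ and on fixed exponents.

\subsection{The order of the error}

Define
\begin{equation}\label{eps}
\delta=\E\Big[x^4\min\Big\{1,\ \frac{x^2}{n}+\frac{x^4}{np}\Big\}\Big],\qquad
\eps=\frac1\sigma\Big(\frac1{n-p}+\frac pn\,\delta\Big).
\end{equation}

\begin{theorem}\label{t1}
There are a constant $C$ depending only on $\nu_4$, and a constant $c>0$ depending only on the law of $x$, such that for all $1\le p<n$,
\[
c\,\eps\le\Delta\le C\eps .
\]
\end{theorem}

By dominated convergence, $\eps\to0$ as $p\to\infty$, uniformly in $n>p$. So the corrected test is valid with no relation between $p$ and $n$. More precisely,
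\[
\Delta\asymp\frac1p+\delta\quad\text{if }p\le\frac n2,\qquad
\Delta\asymp\frac{(n-p)^{-1}+\E[x^4\min(1,x^2/n)]}{\sqrt{\log\{n/(n-p)\}}}\quad\text{if }p\ge\frac n2 .
\]
If $\nu_6<\infty$, then $\delta\le2\nu_6/p$, and $\Delta\asymp1/(D\sigma)$ in the whole range. In the regime of \cite{WY} we have $\Delta\asymp n^{-1}\E[x^4\min(n,x^2)]$. There the rate $1/n$ holds \emph{if and only if} $\nu_6<\infty$, and no population does better. A tail $\P(|x|>u)\asymp u^{-\alpha}$ with $4<\alpha<6$ gives exactly the rate $n^{2-\alpha/2}$.

\subsection{The leading term of the error}

Let $c_m=\log(m/2)-(\Gamma'/\Gamma)(m/2)$, which is the mean of $-\log(\chi^2_m/m)$, and put
\begin{align*}
A_0&=\sum_{m=D+1}^n\Big\{c_m-1-\Big(m-\frac32\Big)\log\Big(1-\frac1m\Big)\Big\},\\
A_1&=A_0+\frac yn\Big\{5+4\beta+\frac{(3+y)\beta^2}4\Big\}-\frac{2+\beta}{2n},\\
A_2&=\frac yD+\frac yn\Big\{2\beta+\frac{(1+y)\beta^2}2\Big\},\qquad A_3=\frac{4y^2}D,\\
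\mathcal E(z)&=-\Phi'(z)\Big\{\frac{A_1}\sigma+\frac{A_2z}{2\sigma^2}+\frac{A_3(z^2-1)}{6\sigma^3}\Big\}
+np\,\E\Big[\Phi\Big(z-\frac{g(x^2/n)}\sigma\Big)-\Phi(z)+\frac{x^4\Phi'(z)}{2n^2\sigma}\Big].
\end{align*}

\begin{theorem}\label{t2}
There is an absolute constant $c>0$ such that for all $1\le p<n$,
\[
\sup_z|\P(T\le z)-\Phi(z)-\mathcal E(z)|\ls\eps^2+p^{-c}\eps .
\]
\end{theorem}

The remainder is thus $o(\Delta)$ whenever $p\to\infty$. The skewness of $x$ does not enter $\mathcal E$. If $\nu_6<\infty$, dominated convergence shows that the last term of $\mathcal E$ equals $\Phi'(z)y\nu_6/(3n\sigma)+o(\eps)$. If $\nu_6=\infty$ and $p/n$ has a limit in $(0,1)$, that term dominates all the others.

When $n-p$ is bounded, $\Delta$ has order $(\log n)^{-1/2}$. The next result shows that this slowness has nothing to do with non-normality.

\begin{theorem}\label{t3}
Let $\cL^G$ be the statistic $\cL$ for normal data. There is an absolute constant $c>0$ such that for all $1\le p<n$,
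\[
\sup_z|\P(\cL\le z)-\P(\cL^G+\beta y/2\le z)|\ls\frac1p+\delta+\frac{p^{-c}}{n-p}.
\]
\end{theorem}

The three theorems rest on two lemmas about $\psi(\tau)=\E e^{i\tau\cL}$, where $e^{i\tau\cL}$ is read as $0$ if $\cL=\infty$. We use three scales for the frequency, namely $\tau$, $t=y\tau$ and $s=\sigma\tau$, and we put
\[
M=yD,\qquad \eta=\frac1M+\delta=\frac{\sigma\eps}y .
\]
Note that $1/M=1/p+1/D$, that $y\le\sigma\ls y\sqrt{\log 2p}$ and that $1/p\ls\eps\ls1$.

For $D<m\le n$, let $k=n-m$, $a_m=1/m-1/n$ and $M_m=ym$. Call $m$ \emph{small} if $M_m<p^{1/40}$, and \emph{large} otherwise. We may assume that $p$ is large, so small values of $m$ occur only when $y>1/2$. Put $\Theta(x)=n\E[e^{i\tau g(x^2/n)}-1]$ and
\begin{align}\label{kappa}
\kappa_m={}&i\tau\Big\{c_m+\frac1{n^2}\Big(5+4\beta+\frac{3\beta^2}4+\frac{\beta^2k}{2n}\Big)\Big\}
-\tau^2\Big\{a_m+\frac1{m^2}+\frac1{n^2}\Big(\beta+\frac{\beta^2}4+\frac{\beta^2k}{2n}\Big)\Big\}\nonumber\\
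&-\frac{2i\tau^3}3\Big(\frac1{m^2}-\frac1{n^2}\Big)+\Theta(x)-\frac{3i\tau}{2n}+\kappa_m^\circ .
\end{align}
Here $\kappa_m^\circ=0$ for large $m$, while for small $m$
\[
\kappa_m^\circ=\log\E(\chi^2_m/m)^{-i\tau}-i\tau c_m+\tau^2(m^{-1}+m^{-2})+\tfrac23i\tau^3m^{-2}.
\]
Taylor's formula for $\log\Gamma(m/2-i\tau)$ gives $\kappa_m^\circ=O((\tau^2+\tau^4)/m^3)$. Since $\beta+\beta^2/4\ge-1$,
\begin{equation}\label{re}
\operatorname{Re}\kappa_m\le-a_m\tau^2\quad(m\text{ large}),\qquad \operatorname{Re}\kappa_m\le2\tau^2/n\quad(m\text{ small}).
\end{equation}
Finally, let
\[
\psi_0(\tau)=\exp\Big\{\sum_{m=D+1}^n\Big(i\tau\log\frac nm+\kappa_m\Big)-\frac{i\tau(2+\beta)}{2n}\Big\}.
\]

\begin{lemma}\label{low}
There are absolute constants $\omega,c>0$ such that, for $p$ large in terms of $\nu_4$,
\[
|\psi(\tau)-\psi_0(\tau)|\ls p^{-c}\eta\qquad\text{whenever }|t|\le p^\omega .
\]
\end{lemma}

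\begin{lemma}\label{high}
With the same $\omega$, an absolute constant $c>0$ and $p$ large in terms of $\nu_4$,
\[
|\psi(\tau)|\ls p^{-c}\eta\qquad\text{whenever }p^\omega\le|t|\le p^{\omega/100}/\eta .
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorem~\ref{t2}]
The Fourier--Stieltjes transform of $\mathcal E$ is $e^{-s^2/2}R(s)$, where
\[
R(s)=i\tau A_1-\frac{\tau^2A_2}2-\frac{i\tau^3A_3}6+\Lambda,\qquad
\Lambda=np\,\E\Big[e^{i\tau g(x^2/n)}-1-\frac{i\tau x^4}{2n^2}\Big].
\]
We have $c_m=1/m+1/(3m^2)+O(m^{-4})$ with a negative remainder. Also $-(m-\frac32)\log(1-1/m)=1-1/m-5/(12m^2)-\cdots$, and all later coefficients are negative. Hence
\begin{equation}\label{A0}
-Cy/D\le A_0\le-y/(48D).
\end{equation}
For $v\ge0$ we have $v^2/2-g(v)\asymp v^2\min(1,v)$ and $|e^{iv}-1-iv|\ls v\min(1,v)$. Therefore $|\Lambda|\ls\delta(|t|+t^2)$, and
\begin{equation}\label{Rbound}
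|R(s)|\ls\eps(|s|+|s|^3),\qquad \sup_z|\mathcal E(z)|\ls\eps .
\end{equation}
In particular the theorem is trivial for bounded $p$.

Let $\Psi(s)=e^{-i\tau\mu}\psi_0(\tau)$. Summation over $D<m\le n$ gives
\begin{gather*}
\sum\Big(\log\frac nm+c_m\Big)=\mu-\frac{\beta y}2+A_0,\\
\sum\Big(2a_m+\frac2{m^2}\Big)=\sigma^2+\frac yD+O\Big(\frac y{D^2}\Big),\qquad
\sum\Big(\frac1{m^2}-\frac1{n^2}\Big)=\frac{y^2}D+O\Big(\frac y{D^2}\Big).
\end{gather*}
Moreover $p\Theta(x)-3i\tau y/2=\Lambda+i\tau\beta y/2$. The sum of $a_m$ over large $m$ is at least $c\sigma^2$, and there are at most $2p^{1/40}$ small $m$. With \eqref{re} we obtain, for all real $s$,
\begin{equation}\label{Psi}
\log\Psi(s)=-\frac{s^2}2+R(s)+O\big(\eps^2(|s|+s^4)\big),\qquad|\Psi(s)|\le e^{-cs^2}.
\end{equation}
Both $\Psi$ and $\Psi'$ are square integrable. So $\Psi$ is the transform of a real function $G$ of bounded variation, with $G(-\infty)=0$, $G(\infty)=1$ and $|G'|\ls1$. Fourier inversion, \eqref{Rbound} and \eqref{Psi} give $\sup|G-\Phi-\mathcal E|\ls\eps^2$.

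Let $\psi_T(s)=e^{-i\tau\mu}\psi(\tau)$ and $s_*=p^{\omega/100}/\eta$. As $|t|\le|s|$, the two lemmas show that $|\psi_T-\Psi|\ls p^{-c}\eta$ on $[-s_*,s_*]$, where we may take $c<1$. The standard bound of a tail by the characteristic function near $0$ then gives $\P(|T|>p^5)\ls p^{-c}\eta$. The characteristic function of $T1_{|T|\le p^5}$ therefore differs from $\Psi$ by $O(\min\{p^{-c}\eta,\,p^5|s|\})$ on $[-s_*,s_*]$. Esseen's smoothing inequality \cite[Chapter V]{Pet} yields
\begin{equation}\label{FG}
\sup_z|\P(T\le z)-G(z)|\ls p^{-c}\eta\log p+1/s_*\ls p^{-c'}\eta .
\end{equation}
Since $\eta\ls\eps\sqrt{\log p}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The upper bound follows from Theorem~\ref{t2} and \eqref{Rbound}. For the lower bound, suppose first that $p$ is bounded. Then $\mu/\sigma$ is bounded above and $\cL\ge0$, so $\Delta\ge c$.

Now let $p$ be large. Let $f$ be a fixed smooth probability density supported in $[s_0,s_0+1]$. The integral $\int Rf\,ds$ is the integral of a fixed Schwartz function against $d\mathcal E$. By Theorem~\ref{t2} it is $O(\Delta)+o(\eps)$. It is therefore enough to choose $s_0$ so that $|\int Rf|\ge c\eps$. For $\tau>0$ and $z=\tau g(x^2/n)$,
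\[
-\operatorname{Im}\Lambda=np\,\E\Big[\tau\Big(\frac{x^4}{2n^2}-g\Big(\frac{x^2}n\Big)\Big)+(z-\sin z)\Big]\ge ct\,\E\Big[x^4\min\Big(1,\frac{x^2}n\Big)\Big],
\]
and $-\operatorname{Re}\Lambda=np\,\E[1-\cos z]\ge0$.

By \eqref{A0} there is $y_0\in(1/2,1)$ such that $A_1\le-c/D$ when $y\ge y_0$. In that range $\delta\le3\E[x^4\min(1,x^2/n)]$, so $-\operatorname{Im}R\ge c\eps$ on $[1,2]$.

If $y<y_0$, then $\sigma\asymp y$ and $\eps\asymp1/p+\delta$. Also $A_3/\sigma^3\asymp1/p$ and $|A_1|/\sigma+|A_2|/\sigma^2\ls1/p$. For a large constant $s_0$ we thus have, on $[s_0,s_0+1]$,
\[
-\operatorname{Im}R\ge1/p-\operatorname{Im}\Lambda,\qquad-\operatorname{Re}R\ge-\operatorname{Re}\Lambda-C/p .
\]
On this interval $z\asymp x^4/(np)$ when $x^2\le n$, and $z-\sin z+1-\cos z\asymp z\min(1,z)$. Hence $-\operatorname{Im}\Lambda-\operatorname{Re}\Lambda\ge c\delta$. It follows that $-(C+1)\operatorname{Im}R-\operatorname{Re}R\ge1/p+c\delta$, which completes the proof.
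\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
For normal data $\delta\ls1/n$. By \eqref{kappa}, the functions $\log\Psi$ for $x$ and for normal data differ by $O((\delta+1/p)(|s|+s^2))$. By \eqref{Psi} and Fourier inversion, the two functions $G$ differ by $O(\delta+1/p)$. Now apply \eqref{FG} to both populations.
\end{proof}

\section{Additional proofs}\label{sec:proofs}

Let $h=p^\gamma$, where $\gamma>0$ is a small absolute constant. The constant $\omega$ is chosen afterwards and is much smaller than $\gamma$. In the expressions $h^C$ and $(1+|t|)^C$ the exponent is absolute and does not depend on $\gamma$ or $\omega$. We write $\|\cdot\|_K$ for the $L^K$ norm, and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms.

\subsection{Truncation}

We use a truncation that preserves two moments; see \cite{LSSX} for a similar device. For $B\ge1$ let $\pi=B^{-2}\E[x^2;|x|>B]$. Let $E$ be the union of $\{|x|>B\}$ and an independent event of probability $\pi$. Then $\pi\le\P(E)\le2\pi$ and, if $\pi>0$, $\E[x^2\mid E]\le B^2+1$. On $E$, replace $x$ by its conditional mean plus or minus its conditional standard deviation, using a fair sign. The new variable $\tilde x$ has mean $0$ and variance $1$, and $|\tilde x|\le2B$. If $B^2=\lambda\sqrt{np}$, the definition of $\delta$ gives
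\begin{equation}\label{trunc}
|\tilde\beta-\beta|\ls\E[x^4;|x|>B]\le\max(1,\lambda^{-2})\,\delta,\qquad np\,\pi\le\lambda^{-2}\max(1,\lambda^{-2})\,\delta .
\end{equation}
Also $\tilde\nu_4\ls1$.

Apply this with $\lambda=h$ to all entries of $X$. Then $\psi$ changes by $O(h^{-2}\delta)$, and $\log\psi_0$ changes by $O(h^{-2}\delta+(1+t^2)\delta/p)$. The quantity $\delta$, which is used below only as an upper bound, grows at most by a constant factor. So in proving both lemmas we may assume
\begin{equation}\label{T}
x^2\le4h\sqrt{np},\qquad\text{and hence}\qquad\nu_6\ls hn\delta,\quad\nu_8\ls h^2np\,\delta .
\end{equation}

\subsection{The successive projections}

Let $P_n=I_n$. Given the projection $P=P_m$ of rank $m$, let $\bx\in\mathbb R^n$ be row number $n-m+1$ of $X$. Put
\[
q=\bx^\top P\bx,\qquad \hat\bx=P\bx/\sqrt q,\qquad P_{m-1}=P-\hat\bx\hat\bx^\top .
\]
If $q=0$, take for $\hat\bx$ any measurably chosen unit vector in the range of $P$. For a unit vector $e$ put $\rho(e)=n\,e^\top P_me/m$. Let $\rho_j=nP_{jj}/m$ and
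\[
\Omega_m=\sum_j(\rho_j-1)^2,\qquad N_m=\sum_{j\ne l}P_{jl}^2=\frac{km}n-\frac{m^2}{n^2}\Omega_m .
\]

\begin{lemma}\label{rho}
For each fixed unit vector $e$ and each integer $K\ge2$,
\[
\E\rho(e)^K\ls1,\qquad\E|\rho(e)-1|^K\ls a_m^{K/2}+a_mm^{2-K}\nu_{2K}.
\]
\end{lemma}

\begin{proof}
We may assume $Pe\ne0$. In the step from $m$ to $m-1$, $\rho(e)$ is multiplied by $(1-\theta)m/(m-1)$, where $\theta\in[0,1]$. If $q>0$, then $\theta=\zeta^2/q$ with $\zeta=\bx^\top Pe/|Pe|$. Given $P$, we have $\E\zeta^2=1$, $\E|\zeta|^{2K}\ls\nu_{2K}$ and $\E(q-m)^2\ls m$. By Proposition~\ref{pA}(b), $q\ge cm$ outside an event of probability $O(e^{-cm})$. Consequently
\[
\E[\theta\mid P]=m^{-1}+O(m^{-3/2}),\qquad\E[\theta^K\mid P]\ls m^{-K}\nu_{2K}.
\]
As $(1-\theta)^K\le1-K\theta+K^2\theta^2$, one step multiplies $\E\rho(e)^K$ by at most $1+Cm^{-3/2}$. This proves the first bound.

The increment of $\rho(e)$ is $\rho(e)(1-m\theta)/(m-1)$. Its conditional mean is $O(\rho(e)m^{-3/2})$, and these drifts add up to $O(a_m^{1/2})$ in $L^K$. The Burkholder--Rosenthal inequality for the martingale part gives the second bound.
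\end{proof}

Let $\cG_m=\{\max_j|\rho_j-1|\le h^2\sqrt y\}$ and $\Omega_m^0=2na_m+\beta k/n$. Call $m$ \emph{critical} if $n<h^6M_m$ and $n\delta<h^{13}$.

\begin{lemma}\label{proj}
\begin{enumerate}
\item[(a)] We have $\E\Omega_m\ls na_m$ and $\|\max_j|\rho_j-1|\|_K\ls h\sqrt y$ for every $K$. Thus $\P(\cG_m^c)\ls p^{-10}$. On $\cG_m$, all the numbers $|P_{jl}|$, $j\ne l$, and $P_{jj}(1-P_{jj})$ are at most $4h^2\sqrt y\,m/n$.
\item[(b)] If $m$ is critical, then $\E\sum_{j\ne l}|P_{jl}|^3\ls h^Cn^{1/2}$ and $\E|\Omega_m-\Omega^0_m|\ls h^Cn^{-1/3}$. Moreover $\P(\sum_{j\ne l}P_{jl}^4>n^{3/4})\ls p^{-10}$.
\item[(c)] If $k\ge p/2$, then $\P(N_m<M_m/4)\ls1/(hM)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bound on $\E\Omega_m$ is Lemma~\ref{rho} with $K=2$. For the maximum, bound its $K$-th power by the sum over $j$. If $y>1/2$, use $\E\rho_j^K\ls1$ with $K\ge1/\gamma$. If $y\le1/2$, use the second bound of Lemma~\ref{rho}, with $a_m\le2y/n$ and $\nu_{2K}\ls(h\sqrt{np})^{K-2}$. On $\cG_m$ we have $P_{jj}\le2h^2m/n$ and $1-P_{jj}\le2h^2\sqrt y$. The last claim follows because $P$ and $I-P$ are nonnegative and $\max(m/n,\sqrt y)\ge1/2$.

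(b) Here $\nu_6\ls h^C$ and $m\ge nh^{-6}$. By polarization, $P_{jl}$ is $m/(2n)$ times a difference of two values of $\rho(e)$. Lemma~\ref{rho} with $K=3$ then gives the first bound, also for all ranks above $m$.

For the second bound, consider one step, from a rank $m\ge nh^{-6}$ to $m-1$. The increment of $\rho_j$ is $(\rho_j-n\hat\bx_j^2)/(m-1)$. Let $H=\diag(\rho_j-1)$ and $H_0=P\{m^{-1}\tr(PH)I-H\}P$. With $\theta_j,\zeta_j$ defined as above for the $j$-th coordinate vector,
\[
\Omega_{m-1}-\Omega_m=\frac{2n}{m-1}\hat\bx^\top H_0\hat\bx+\frac1{(m-1)^2}\sum_j\rho_j^2(1-m\theta_j)^2 .
\]
We have $\tr H_0=0$ and $\|H_0\|_F^2\le\Omega_m$. Replace $\hat\bx^\top H_0\hat\bx$ by $\bx^\top H_0\bx/m$, and $m\theta_j$ by $\zeta_j^2$. This costs $O(h^Cn^{-3/2})$ in $L^1$, by Proposition~\ref{pA}(b), H\"older's inequality and $\|q/m-1\|_3\ls h^Cm^{-1/2}$.

The first term is now a martingale difference of $L^2$ norm $O(h^C/n)$. The second has $L^{3/2}$ norm $O(h^C/n)$, and its conditional mean is
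\[
\frac1{(m-1)^2}\Big\{2\sum_j\rho_j^2+\frac{\beta n^2}{m^2}\sum_{j,l}P_{jl}^4\Big\}=\frac{2n}{m^2}+\frac\beta n+O(h^Cn^{-3/2})\quad\text{in }L^1 .
\]
Sum over the steps, and bound the martingale part by the von Bahr--Esseen inequality with exponent $3/2$. This proves the second bound.

Outside an event of probability $O(e^{-cm})$, $P_m$ is the projection on the orthogonal complement of the first $k$ rows. Changing one row changes that projection by at most $2$ in nuclear norm. On nonnegative contractions, the functions $\sum_jP_{jj}^2$ and $\sum_{j\ne l}P_{jl}^4$ have gradients of bounded operator norm, by Schur's product theorem. So both have bounded differences in the rows. By McDiarmid's inequality, when $n<h^6M_m$ they stay within $n^{0.6}$ of their means with probability $1-O(p^{-10})$. This gives the last claim of (b).

(c) We have $km/n\ge M_m/2$ and $(m/n)^2\E\Omega_m\ls M_m/n$. If $n\ge h^6M_m$, use Markov's inequality. Otherwise use the concentration of $\sum_jP_{jj}^2$ just proved.
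\end{proof}

\subsection{Proof of Lemma~\ref{low}}

For the row $\bx$ that follows $P=P_m$, put
\[
u=\frac{|\bx|^2}n-1,\qquad v=\frac qm-1,\qquad w=u-v,\qquad\xi_m=u-\log(1+v)=w+g(v).
\]
Let $\bar u=p^{-1}\tr S_n-1$ and $\Xi=\sum_m\xi_m$. The base-times-height formula for the determinant gives
\begin{equation}\label{dec}
\cL=\sum_{m=D+1}^n\log\frac nm+\Xi-p\,g(\bar u).
\end{equation}
Let $\phi_m=\E[e^{i\tau\xi_m}\mid P_m]$ and $\eta_m=M_m^{-2}+\delta/p$, so that $\sum_m\eta_m\le\eta$. The main work is to prove that, for $|t|\le p^\omega$,
\begin{equation}\label{row}
\E|\phi_m-e^{\kappa_m}|\ls(1+|t|)^Ch^{-1}\eta_m .
\end{equation}

\medskip\noindent\emph{Step 1: small $m$.} Here $y>1/2$ and $\kappa_m=\log\E(\chi^2_m/m)^{-i\tau}+O((1+|t|)^3/n)$. Both $u$ and the diagonal part $\sum_j\rho_j(x_j^2-1)/n$ of $v$ are $O(n^{-1/2})$ in $L^2$, for our row and for a normal row. The off-diagonal part of $v$ is affine in each $x_j$. Its coefficient has conditional third absolute moment $O((\rho_j/n)^{3/2})$. For $F$ with three derivatives bounded by $C_F$, Lindeberg's replacement argument thus gives
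\[
\E\big|\E[F(1+v)\mid P]-\E F(\chi^2_m/m)\big|\ls C_Fn^{-1/2}.
\]
Apply this to $z^{-i\tau}$, cut off smoothly below $n^{-1/8}$, and to the cut-off function itself. Since $m\ge2$, we have $\P(\chi^2_m/m\le z)\ls z$. So the left side of \eqref{row} is $O((1+|t|)^3n^{-1/8})$. This suffices, because $\eta_m\ge p^{-1/20}$.

\medskip\noindent\emph{Step 2: notation for large $m$.} Write $L=M_m$ and $a=a_m$. We may work on $\cG_m$. Call a function of $P$ \emph{negligible} if its $L^1$ norm on $\cG_m$ is bounded as in \eqref{row}. Since $L\ge p^{1/40}$, a bound $(1+|t|)^Ch^CL^{-1/2}\eta_m$ is enough. Put
\[
U=u/\sqrt y,\qquad W=w/y,\qquad V=v/\sqrt y=U-\sqrt y\,W .
\]
Then $U=\sum_j(x_j^2-1)/\sqrt{np}$ and $W=\sum_jd_j(x_j^2-1)+\bx^\top O\bx$, where
\[
d_j=(1-\rho_j)/p,\qquad O=-(P-\diag P)/L,\qquad r_j:=\sum_lO_{jl}^2=P_{jj}(1-P_{jj})/L^2 .
\]
The following bounds are immediate from the definitions and Lemma~\ref{proj}(a):
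\begin{gather}
\sum_jd_j=0,\qquad\|O\|\le\frac1L,\qquad|d|^2+\|O\|_F^2=\frac a{y^2}\le\frac1L,\qquad\E d_j^2\ls\frac1{n^2L},\label{b1}\\
|d_j|,\ |O_{jl}|,\ Lr_j\ \ls\ h^2/\sqrt{np}\qquad\text{on }\cG_m .\label{b2}
\end{gather}
We claim also that
\begin{equation}\label{fine}
|d|^2-\Omega_m^0/p^2\quad\text{and}\quad\sum_{j,l}|O_{jl}|^3\quad\text{are negligible.}
\end{equation}
For critical $m$ this is Lemma~\ref{proj}(b). In general the two quantities are $O(1/(nL))$ and $O(L^{-2}\max_{j\ne l}|P_{jl}|)$. If $n\ge h^6L$, then $\max_{j\ne l}|P_{jl}|\le4/h$ on $\cG_m$, and both are negligible. If $n<h^6L$ and $n\delta\ge h^{13}$, then $L^{-2}\le\delta/(hp)$, and again both are negligible.

\medskip\noindent\emph{Step 3: the large entries.} Truncate the entries of the current row once more, now with $\lambda=1/h$. By the construction and \eqref{trunc},
\begin{equation}\label{tilde}
n\pi\le\frac{h^4\delta}p,\qquad|\tilde\beta-\beta|\ls h^2\delta,\qquad\tilde x^2\le\frac{4\sqrt{np}}h,\qquad\tilde\nu_6\ls n\delta,\qquad\tilde\nu_8\ls np\,\delta .
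\end{equation}
Let $\tilde\phi_m$ be $\phi_m$ for the truncated row. Replace the coordinates one at a time. The $j$-th replacement matters only on an event of probability at most $2\pi$, which is independent of $P$ and of the other coordinates.

Fix the $j$-th coordinate at any value $z$ with $z^2\le4h\sqrt{np}$. By \eqref{b1} and \eqref{b2}, both $W$ and $V-z^2/\sqrt{np}$ are then $O(h^CL^{-1/2})$ in $L^2$ on $\cG_m$. Since $|g'(v)|\le2|v|$ for $v\ge-1/2$, it follows that $e^{i\tau\xi_m}-e^{i\tau g(z^2/n)}$ is $O((1+|t|)h^CL^{-1/2})$ in $L^1$. Summing over $j$, we find that
\begin{equation}\label{swap}
\phi_m-\tilde\phi_m-\Theta(x)+\Theta(\tilde x)\quad\text{is negligible.}
\end{equation}

\medskip\noindent\emph{Step 4: Taylor's formula.} In Steps 4--6 the row is the truncated one, and $\E_P$ is the expectation given $P$. Proposition~\ref{pA}(a) and \eqref{b1}--\eqref{tilde} give, in $L^1$ on $\cG_m$,
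\[
\E_PU^4+\E_PW^4\ls\eta_m,\qquad\E_PU^6\ls h^{-2}\eta_m,\qquad\E_PW^6\ls h^CL^{-1}\eta_m .
\]
For instance, the diagonal term for $W$ is $\tilde\nu_{2K}\sum_j|d_j|^K\ls h^C\delta|d|^2$. In the off-diagonal terms use $\tilde\nu_6\ls\sqrt{np}$. By Cauchy--Schwarz, $\E_P(|V|+|W|)^5$ is negligible.

The function $e^{i\tau\xi_m}$ of $(V,W)$ differs from its Taylor polynomial of degree four by $O((1+|t|)^5(|V|+|W|)^5)$. Indeed, it is smooth where $|V|+|W|\le1/2$, uniformly in $y$, and it is bounded elsewhere. So, up to a negligible term, $\tilde\phi_m$ is the conditional mean of
\begin{equation}\label{poly}
1+i\tau\Big(w+\frac{v^2}2-\frac{v^3}3+\frac{v^4}4\Big)-\frac{\tau^2}2\Big(w^2+wv^2+\frac{v^4}4-\frac{2wv^3}3\Big)-\frac{i\tau^3}6\Big(w^3+\frac{3w^2v^2}2\Big)+\frac{\tau^4w^4}{24}.
\end{equation}
In the same way, up to a negligible term,
\begin{equation}\label{Theta}
\Theta(\tilde x)=i\tau\Big(\frac{3+\tilde\beta}{2n}-\frac{\tilde\nu_6}{3n^2}+\frac{\tilde\nu_8}{4n^3}\Big)-\frac{\tau^2\tilde\nu_8}{8n^3}.
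\end{equation}

\medskip\noindent\emph{Step 5: moments of order two and three.} We have exactly $\E_Puw=0$ and
\begin{equation}\label{m2}
\E_Pw^2=-\E_Pwv=2a+\frac{\tilde\beta\Omega_m}{n^2},\qquad\E_Pv^2=\frac2m+\frac{\tilde\beta}n+\frac{\tilde\beta\Omega_m}{n^2}.
\end{equation}
For $Q=\sum_jf_j(x_j^2-1)+\bx^\top O\bx$, with any vector $f$, direct expansion gives
\[
\E_PQ^3=\E(\tilde x^2-1)^3\sum f_j^3+6(\E\tilde x^3)^2f^\top Of+12(2+\tilde\beta)\sum f_jr_j+8\tr O^3+4(\E\tilde x^3)^2\sum O_{jl}^3 .
\]
Take $f=d+z\mathbf 1/\sqrt{np}$, where $\mathbf 1$ is the vector of ones, and compare powers of $z$. The third moments enter \eqref{poly} only through $\sqrt y\,U^3$, $U^2W$, $\sqrt y\,UW^2$ and $W^3$. With $\approx$ denoting equality up to a negligible term,
\begin{gather*}
\sqrt y\,\E_PU^3\approx\frac{\tilde\nu_6-3\beta-7}{np},\qquad\E_PU^2W\approx0,\\
\sqrt y\,\E_PUW^2\approx\frac{4(2+\beta)a}{ny^2},\qquad\E_PW^3\approx\frac{8a(1/n-a)}{y^3}.
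\end{gather*}
Let us check the errors. In the second relation the error is $O(|\mathbf 1^\top O\mathbf 1|/(np))$, and $\E|\mathbf 1^\top O\mathbf 1|\ls L^{-1/2}$ by Lemma~\ref{rho} with $e=\mathbf 1/\sqrt n$. In the third it is $O((\delta+1/n)|d|^2+n^{-1/2}|d|/L)$, apart from the change of $\tilde\beta$ into $\beta$.

For the fourth, note that $\tr(I/n-P/m)^3=a(1/n-a)$. Also $|\sum d_jr_j|\le|d|^2/L$, because $\sum d_j=0$ and $r_j$ differs from a constant by at most $|d_j|/L$. So the error is $O(\tilde\nu_6\sum|d_j|^3+|d|^2/L+\sum|O_{jl}|^3)$. As $\tilde\nu_6\ls\sqrt{np\delta}$, the first of these terms has mean $O(h^2\sqrt\delta/(nL))=O(h^2n^{-1/2}\eta_m)$. The last is covered by \eqref{fine}.

In \eqref{poly} we may therefore use the values
\begin{equation}\label{m3}
\E_Pw^3:\ 8a\Big(\frac1n-a\Big),\qquad
\E_Pwv^2:\ -\frac{8a}m-\frac{8\beta a}n,\qquad
\E_Pv^3:\ \frac8{m^2}+\frac{12\beta}{mn}+\frac{\tilde\nu_6-15\beta-15}{n^2}.
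\end{equation}

\medskip\noindent\emph{Step 6: moments of order four.} Take $Q$ and $f$ as above with $|z|\ls1$. Then $|f|^2\ls1/L$ and $|f_j|\ls h^2/\sqrt{np}$. The Leonov--Shiryaev formula \cite{LS} writes the fourth cumulant of $Q$ as a sum over connected multigraphs. Each of the four factors is either an edge, carrying $O$, or a mark on a vertex, carrying $f$. Each vertex has at least two marks or edge ends in total. A vertex with $b$ marks and $b'$ edge ends has weight $O(\tilde\nu_{2b+b'})$.

The graph without edges contributes the fourth cumulant of $\tilde x^2$ times $\sum f_j^4$. This is $\approx z^4\tilde\nu_8/(np^2)$, since $\E\sum|d_j|\ls L^{-1/2}$. Up to bounded factors, the other graphs contribute
\[
\begin{array}{ll}
\text{one edge:}&\tilde\nu_5\,|\sum f_jO_{jl}f_l^2|;\\[2pt]
\text{two edges:}&\sum|f_jf_l|O_{jl}^2,\quad\tilde\nu_6\sum f_j^2r_j,\quad f^\top O^2f;\\[2pt]
\text{three edges:}&\tilde\nu_5\sum|f_j||O_{jl}|^3,\quad\sum|f_j(O^3)_{jj}|,\quad|\sum r_j(Of)_j|;\\[2pt]
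\text{four edges:}&\sum O_{jl}^4,\quad\sum r_j^2,\quad\sum O_{jl}^2|(O^2)_{jl}|,\quad\tr O^4 .
\end{array}
\]
By \eqref{b1}, \eqref{tilde} and $\tilde\nu_5\ls(np)^{1/4}$, each of these is $O(h^4L^{-1/2}\eta_m)$. Comparing powers of $z$, all joint fourth cumulants of $U$ and $W$ that involve $W$ are negligible. Hence the fourth moments in \eqref{poly} may be computed from \eqref{m2} by Wick's formula, provided that $\tilde\nu_8/n^3$ is added to $\E_Pv^4$.

\medskip\noindent\emph{Step 7: collecting the terms.} Let $\kappa'=(i\tau\E_Pv^2-\tau^2\E_Pw^2)/2$. By \eqref{fine} we may replace $\Omega_m$ by $\Omega_m^0$. We may also replace $\tilde\beta$ by $\beta$, except in the term $i\tau\tilde\beta/(2n)$. Inserting \eqref{m2}, \eqref{m3} and Step 6 in \eqref{poly} gives
\[
\tilde\phi_m\approx1+i\tau B_1-\frac{\tau^2B_2}2-\frac{i\tau^3B_3}6+\frac{\kappa'^2}2,
\]
where
\begin{align*}
B_1&=\frac1m+\frac1{3m^2}+\frac{\tilde\beta}{2n}-\frac{\tilde\nu_6}{3n^2}+\frac{\tilde\nu_8}{4n^3}+\frac1{n^2}\Big(5+4\beta+\frac{3\beta^2}4+\frac{\beta^2k}{2n}\Big),\\
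B_2&=2a+\frac2{m^2}+\frac{\tilde\nu_8}{4n^3}+\frac1{n^2}\Big(2\beta+\frac{\beta^2}2+\frac{\beta^2k}n\Big),\\
B_3&=8a\Big(\frac1n-a\Big)+12a^2=\frac4{m^2}-\frac4{n^2}.
\end{align*}
By \eqref{swap} and \eqref{Theta}, $\phi_m\approx1+\kappa_m+\kappa'^2/2$. Both $\kappa_m$ and $\kappa'$ are $O((1+|t|)^3/L)$, and their difference is $O((1+|t|)^3h^2\eta_m)$ in $L^1$. Thus $\phi_m\approx e^{\kappa_m}$, which proves \eqref{row}.

By \eqref{re}, all partial products of the numbers $e^{\kappa_m}$ are bounded. Removing the rows one by one, starting from the last, we obtain
\begin{equation}\label{Xi}
\Big|\E e^{i\tau\Xi}-\prod_me^{\kappa_m}\Big|\ls(1+|t|)^Ch^{-1}\eta .
\end{equation}

\medskip\noindent\emph{Step 8: the trace term.} Let $\bar U=\sqrt{np}\,\bar u$, the sum of the variables $U$ over all rows. By \eqref{T}, $\E\bar U^4\ls h^2$. Hence
\[
e^{-i\tau pg(\bar u)}=1-\frac{it}{2p}\bar U^2+O\big((1+t^2)h^2p^{-2}\big)\quad\text{in }L^1 .
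\]
Let $U,V,W,\xi$ refer to the last row, and put $U'=\bar U-U$. As $e^{i\tau\Xi}$ is symmetric in the rows,
\[
p^{-1}\E[\bar U^2e^{i\tau\Xi}]=\E[U^2e^{i\tau\Xi}]+\E[UU'e^{i\tau\Xi}].
\]
As in Step 4, we have $|e^{i\tau\xi}-1|\ls(1+|t|)(|V|+|W|)$ and $|e^{i\tau\xi}-1-itW|\ls(1+t^2)(V^2+W^2)$. Proposition~\ref{pA}(a), Lemma~\ref{proj}(a) and \eqref{T} give
\[
\big\||V|+|W|\big\|_2\ls M^{-1/2},\qquad\|V^2+W^2\|_2\ls h^C\eta,\qquad\|U^2\|_2\ls h\big(p^{-1}+\sqrt{\delta/p}\,\big).
\]
Also $\|UU'\|_2\ls p^{-1/2}$, and $U$ and $UW$ have mean zero given the earlier rows. By Cauchy--Schwarz,
\[
p^{-1}\E[\bar U^2e^{i\tau\Xi}]=\frac{2+\beta}p\,\E e^{i\tau\Xi}+O\big((1+t^2)h^Cp^{-1/2}\eta\big).
\]
Together with \eqref{dec} and \eqref{Xi}, this gives $|\psi-\psi_0|\ls(1+|t|)^Ch^{-1}\eta$. Choosing $\omega$ small compared with $\gamma$ proves Lemma~\ref{low}.\qed

\subsection{Proof of Lemma~\ref{high}}

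We may take $t>0$. The range of $t$ is empty unless $M\ge p^{0.99\omega}$, so we assume this. In this subsection the exponents in $p^C$ may depend on $\omega$. We use the representation $x=x^0+\vartheta\varsigma$ of the Appendix, in which $\varsigma$ is a random sign.

\medskip\noindent\emph{Case 1: $p^\omega\le t\le M^{0.55}$.} Let $\ell=\lceil Mt^{-7/4}\rceil$, which is at least $M^{0.03}$. Put $m=D+\ell$ and $P=P_m$, and note that $M\le M_m\le2M$. Let $Y$ be the matrix of the last $\ell$ rows $\bx_1,\ldots,\bx_\ell$, and let
\[
Z=m^{-1}YPY^\top-I_\ell .
\]
Let $T_0$ be $\ell n$ plus the sum of squares of the entries in the other rows. Up to a function of those rows,
\begin{equation}\label{block}
\cL=\sum_{b=1}^\ell\bx_b^\top\Big(\frac p{T_0}I-\frac Pm\Big)\bx_b+\tr g(Z)-p\,g\Big(\frac{\|Y\|_F^2-\ell n}{T_0}\Big).
\end{equation}
We have $T_0\ge np/2$ with probability $1-O(1/(np))$. Deleting the last term of \eqref{block} therefore changes $\psi$ by $O(t\ell/p^2+1/(np))=O(t^{-3/4}/p)$. The first term is a sum of conditionally independent variables. We shall show that $\tr g(Z)$ cannot cancel its oscillation.

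\smallskip\emph{(i) The norm of $Z$.} With $\lambda=\sqrt y\,t^{-1/4}$, we claim that
\begin{equation}\label{Znorm}
\P(\|Z\|>\lambda)\ls t^{-5/12}\delta+p^{-10}.
\end{equation}
For the proof of this claim only, truncate the entries of $Y$ at $B^2=\sqrt{np}\,t^{-1/3}$. By \eqref{trunc} this costs $2\ell n\pi\ls t^{-5/12}\delta$. Condition on $P$ and assume $\max_j\rho_j\le t^{1/100}$. This always holds if $y\le1/2$, and otherwise it fails with probability $O(p^{-10})$ by Lemma~\ref{rho}. Then \eqref{bdd} gives $\|Z_{bb'}\|_K\ls\sqrt y\,t^{-0.32}$ for all $b,b'$ and every $K$.

Let $\Gamma_b=\sum_{b'<b}Z_{bb'}e_{b'}$, where $e_1,\ldots,e_\ell$ are the coordinate vectors. Given $\bx_b$, its entries are independent with second moment $(1+Z_{bb})/m$. Since $\ell/m\ls yt^{-7/4}$, Rosenthal's inequality gives $\||\Gamma_b|\|_K\ls\ell^{1/K}\sqrt y\,t^{-0.32}$.

The lower triangular part of $Z$ is the sum of the martingale differences $\Delta_b=e_b\Gamma_b^\top$. Both $\sum_b\E_{b-1}\Delta_b\Delta_b^\top$ and $\sum_b\E_{b-1}\Delta_b^\top\Delta_b$ have norm at most $\ell(1+\|Z\|)/m$. The noncommutative Burkholder inequality \cite[Theorem 5.1]{JX} applies to the norm $(\E\tr|\cdot|^K)^{1/K}$, $K\ge2$. It bounds the norm of $\sum_b\Delta_b$ by $C_K$ times the sum of three terms: the norms of the square roots of these two matrices, and the $\ell^K$-sum of the norms of the $\Delta_b$. So $\mathcal N=(\E\|Z\|^K)^{1/K}$ satisfies
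\[
\mathcal N\ls\ell^{1/K}\{\ell(1+\mathcal N)/m\}^{1/2}+\ell^{2/K}\sqrt y\,t^{-0.32}.
\]
For $K$ large this gives $\mathcal N\ls\sqrt y\,t^{-0.3}$, and \eqref{Znorm} follows from Markov's inequality.

\smallskip\emph{(ii) Freezing.} Condition on everything except the signs $\varsigma$ of the entries of $Y$, and write $\E_\varsigma$, $\P_\varsigma$ for the conditional law. Call the frozen variables \emph{good} if $\P_\varsigma(\|Z\|>\lambda)\le c_0$, a small absolute constant. They fail to be good with probability bounded as in \eqref{Znorm}.

By hypercontractivity \cite[Section 3.2]{dlPG}, all $L^K$ norms of a polynomial of fixed degree in independent signs are equivalent, also when it takes values in a normed space. The matrix $Z$ is such a polynomial, of degree two. With the Paley--Zygmund inequality we get, for good frozen variables, $\E_\varsigma\|Z\|^K\ls\lambda^K$ for every $K$. We now fix good frozen variables.

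\smallskip\emph{(iii) The interaction is a small polynomial.} Let $g_0$ be a Taylor polynomial of $g$ at $0$ of large fixed degree, and let $J=\tr g_0(Z)$. Since $\tau\lambda^2=t^{1/2}$, replacing $\tr g(Z)$ by $J$ changes the conditional characteristic function by $O(p^{-10})$.

Put $G_j=YPe_j$, where $e_j$ is now a coordinate vector of $\mathbb R^n$. Then $\sum_jG_jG_j^\top=m(I+Z)$ and $|G_j|^2\le m(1+\|Z\|)$. Flipping the sign at position $(b,j)$ adds to $Z$ the matrix
\[
H_{bj}=m^{-1}\{z(e_bG_j^\top+G_je_b^\top)+z^2P_{jj}e_be_b^\top\}\qquad\text{for some }|z|\ls1 .
\]
This changes $J$ by $\tr\{g_0'(Z)H_{bj}\}+O(\|H_{bj}\|_F^2)$. Here and in the next display we omit a fixed power of $1+\|Z\|$. As $g_0'(0)=0$ and $\sum_jP_{jj}^2\le m$,
\[
\sum_{b,j}|\tr\{g_0'(Z)H_{bj}\}|^2\ls\frac{\ell\|Z\|^2}m,\qquad\sum_{b,j}\|H_{bj}\|_F^4\ls\frac{\ell^2}{m^2}.
\]
By the Efron--Stein inequality, the conditional variance of $\tau J$ is $O(\tau^2(\ell\lambda^2/m+\ell^2/m^2))=O(t^{-1/4})$. By hypercontractivity, every conditional $L^K$ norm of $\tau(J-\E_\varsigma J)$ is $O(t^{-1/8})$. So $e^{i\tau(J-\E_\varsigma J)}$ may be replaced by a Taylor polynomial of fixed degree, with error $O(p^{-10})$.

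\smallskip\emph{(iv) Conclusion.} Expand this polynomial into monomials in the entries of $Z$. There are at most $p^C$ of them. Each has conditional $L^1$ norm $O(p^C)$ and depends on the signs of a bounded number of rows. Every other row $b$ contributes a factor of modulus
\[
\varpi_b=\big|\E_\varsigma\exp\{i\tau\bx_b^\top(pI/T_0-P/m)\bx_b\}\big| .
\]
Given the first $p-\ell$ rows, the $\varpi_b$ are independent. If $N_m\ge M_m/4$, Proposition~\ref{pA}(c) with $f=1$ and $|\alpha|=t/M_m$ bounds the mean of each by $\exp\{-c\min(1,t^2/M)\}$. The total contribution is thus $O(p^C\exp\{-c\min(\ell,t^{1/4})\})$. With Lemma~\ref{proj}(c) and \eqref{Znorm},
\[
|\psi|\ls t^{-5/12}\delta+(hM)^{-1}+t^{-3/4}/p+p^{-10}\ls p^{-c}\eta .
\]

\medskip\noindent\emph{Case 2: $M^{0.55}<t\le p^{\omega/100}/\eta$.} Now we use only the last row, so $m=D+1$. Given the other rows, $e^{i\tau\cL}$ is a constant of modulus at most one times
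\[
\{T_1+n(1+u)\}^{i\tau p}\,(1+v)^{-i\tau},\qquad T_1\ge0 .
\]
Let $\lambda=(M^{1.01}/m)^{1/2}\le M^{0.005}$ and $\lambda_0=\min(1,\lambda)$. By Chebyshev's inequality and Proposition~\ref{pA}(b), both $u$ and $v$ lie in $[\max(-\lambda,c-1),\lambda]$ with probability $1-O(M^{-1.01})$. Multiply each factor by a smooth cut-off that equals $1$ on this interval, is supported in $[\max(-2\lambda,c/2-1),2\lambda]$, and has $K$-th derivative $O(\lambda_0^{-K})$. Write the two resulting functions as
\[
F_1(u)=\int\hat F_1(z_1)e^{iz_1u}dz_1,\qquad F_2(v)=\int\hat F_2(z)e^{-izv}dz .
\]
After removal of a linear phase, each $F_j$ has derivative $O(1/\lambda_0+\tau p\lambda)$. The inequality $\|\hat F\|_1^2\ls\|F\|_2\|F'\|_2$ gives $\|\hat F_j\|_1\ls p^C$.

Let $I=[\tau/(2+4\lambda),C\tau]$ with $C$ large. For $z\notin I$, the phase $zv-\tau\log(1+v)$ has derivative of modulus at least $c(\tau+|z|)/(1+\lambda)$, and its higher derivatives are $O(\tau)$. Integrating by parts $K$ times gives
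\[
\int_{I^c}|\hat F_2|\ls\lambda\tau\{(1+\lambda)^2/(\lambda_0\tau)\}^K .
\]
As $\lambda_0\tau\ge t$, this is smaller than any fixed power of $1/p$ when $K$ is large.

For $z\in I$, $z_1u-zv$ is, up to a constant, a quadratic form with off-diagonal part $\alpha(P-\diag P)$, where
\[
cM^{-0.455}\le|\alpha|=z/m\ls p^{\omega/100}/(1+M\delta).
\]
Outside an event of probability $O(1/(hM))$, we have $N_m\ge M/4$ and $\alpha^2\sum_{j\ne l}P_{jl}^4=o(N_m)$. The first bound is Lemma~\ref{proj}(c). For the second, use Lemma~\ref{proj}(b) if $m$ is critical. If $n\ge h^6M_m$, use $\max_{j\ne l}|P_{jl}|\le4/h$ on $\cG_m$. In the remaining case $M\delta\ge h^7/2$, so that $\alpha=o(1)$.

Proposition~\ref{pA}(c) with $f=\min(1,c_1/\alpha^2)$ now bounds the conditional mean of $e^{i(z_1u-zv)}$ by $O(\exp(-cM^{0.09}))$, uniformly in $z_1$ and $z\in I$. Hence $|\psi|\ls M^{-1.01}+(hM)^{-1}+p^{-10}\ls p^{-c}\eta$. This proves Lemma~\ref{high}.\qed

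\section{Concluding remarks}\label{sec:end}

Under the moment assumption of \cite{WY}, the error of the corrected likelihood ratio test is now known up to constants for every $p<n$. It has three sources.
\begin{enumerate}
\item[(a)] A small dimension costs $1/p$, however large the sample is.
\item[(b)] A small gap $n-p$ costs $1/\{(n-p)\sigma\}$. When $p/n\to1$, Theorem~\ref{t3} reduces this cost by a power of $p$.
\item[(c)] Large entries cost $y\delta/\sigma$. This cannot be offset by the other two terms.
\end{enumerate}
Our results concern real data with known mean, and the statistic centred with the true value of $\beta$. We have not treated complex data, the effect of estimating $\beta$, or John's statistic. The constants are not explicit.

\appendix
\section{Inequalities for quadratic forms}

Let $\bx=(x_1,\ldots,x_n)$ consist of independent copies of $x$. Let $x'$ be an independent copy of $x$, and choose $C_0$, depending only on $\nu_4$, so large that $\E[(x-x')^2;|x-x'|\le2C_0]\ge1$. Put
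\[
(x^0,\vartheta)=\Big(\frac{x+x'}2,\frac{|x-x'|}2\Big)\ \text{ if }|x-x'|\le2C_0,\qquad(x^0,\vartheta)=(x,0)\ \text{ otherwise.}
\]
With an independent random sign $\varsigma$, the variable $x^0+\vartheta\varsigma$ has the law of $x$. Moreover $0\le\vartheta\le C_0$ and $\E\vartheta^2\ge1/4$. We represent every $x_j$ in this way, and write $\E_\varsigma$ for the expectation over the signs.

We use Talagrand's inequality \cite{Tal} in the following form. If $F\ge0$ is a convex $1$-Lipschitz function of independent variables bounded by $2C_0$, then $\P(|F-\|F\|_2|>z)\ls e^{-cz^2}$.

Parts (a) and (b) below are known; see \cite{GLZ} and \cite{RV} for results of these types. Part (c) combines the symmetrization of \cite{Got} with Talagrand's inequality.

\begin{proposition}\label{pA}
Let $A$ be a real symmetric matrix.
\begin{enumerate}
\item[(a)] Let $K\ge2$ and $r_j=\sum_{l\ne j}A_{jl}^2$. Then
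\[
\E|\bx^\top A\bx-\tr A|^K\ls\|A\|_F^K+\nu_{2K}\sum_j|A_{jj}|^K+\nu_K\sum_jr_j^{K/2}+\nu_K^2\sum_{j\ne l}|A_{jl}|^K .
\]
In particular, if $|x|\le2B$, then
\begin{equation}\label{bdd}
\|\bx^\top A\bx-\tr A\|_K\ls\|A\|_F+B^2\max_{j,l}|A_{jl}|+B\max_j\sqrt{r_j}.
\end{equation}
\item[(b)] If $P$ is an orthogonal projection of rank $m$, then $\P(\bx^\top P\bx\le cm)\ls e^{-cm}$.
\item[(c)] Suppose the off-diagonal part of $A$ is $\alpha O$, with $\|O\|\le1$, and put $N=\|O\|_F^2$. There is $c_1>0$, depending only on $\nu_4$, such that if $0<f\le1$, $f\alpha^2\le c_1$ and $\alpha^2\sum_{j,l}O_{jl}^4\le c_1N$, then
\[
\E\big|\E_\varsigma e^{i\bx^\top A\bx}\big|\le e^{-cf\alpha^2N}+Ce^{-cfN}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Apply Rosenthal's inequality to the diagonal part. Decouple the off-diagonal part \cite[Section 3.1]{dlPG} and apply Rosenthal's inequality to each of the two independent vectors in turn. For \eqref{bdd}, use $\nu_{2K}\ls B^{2K-4}$ and $\nu_K\ls B^{K-2}$.

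(b) We have $\E_\varsigma|P\bx|^2\ge\sum_jP_{jj}\vartheta_j^2$. By Bernstein's inequality this is at least $m/8$ with probability $1-O(e^{-cm})$. The function $|P\bx|$ is convex and $C_0$-Lipschitz in the signs, so Talagrand's inequality applies.

(c) By averaging, there is a set $S_0$ of indices such that the block $O'=(O_{jl})_{j\notin S_0,\,l\in S_0}$ satisfies $\|O'\|_F^2\ge N/4$. Let $S$ contain each element of $S_0$ independently with probability $f$. Let $\varsigma'$ be an independent copy of the signs, and put
\[
\zeta_l=1_{l\in S}\,\vartheta_l(\varsigma_l-\varsigma_l'),\qquad z=\alpha O'\zeta .
\]
Apply the Cauchy--Schwarz inequality in the signs outside $S$, expand the square, and then integrate out those signs. For a small constant $c_2$ we obtain
\[
\big(\E|\E_\varsigma e^{i\bx^\top A\bx}|\big)^2\le\E\prod_{j\notin S_0}|\cos(2\vartheta_jz_j)|\le\E\exp\Big\{-c\sum_jz_j^2\,1_{|z_j|\le c_2}\Big\}.
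\]
The second inequality holds because the $\vartheta_j$ with $j\notin S_0$ are independent of $z$.

Let $z^+$ be the distance from $z$ to the cube with sides $[-c_2/2,c_2/2]$. The square root of the last sum is at least $|z|-2z^+$. The $\zeta_l$ are independent, symmetric and bounded, with $\E\zeta_l^2\asymp f$. Hence $\E|z|^2\ge cf\alpha^2N$, while
\[
\E(z^+)^2\ls\sum_j\E z_j^4\ls\alpha^4\Big(f^2N+f\sum_{j,l}O_{jl}^4\Big)\ls c_1f\alpha^2N .
\]
Both $|z|$ and $z^+$ are convex and $|\alpha|$-Lipschitz in $\zeta$. If $c_1$ is small, Talagrand's inequality shows that $|z|-2z^+\ge c|\alpha|\sqrt{fN}$ with probability $1-O(e^{-cfN})$. This proves (c).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{And} T. W. Anderson, \emph{An Introduction to Multivariate Statistical Analysis}, 3rd ed., Wiley, 2003.
\bibitem{BS} Z. D. Bai and J. W. Silverstein, CLT for linear spectral statistics of large-dimensional sample covariance matrices, \emph{Ann. Probab.} 32 (2004).
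\bibitem{BH} Z. Bao and Y. He, Quantitative CLT for linear eigenvalue statistics of Wigner matrices, arXiv:2103.05402.
\bibitem{BPZ} Z. Bao, G. Pan and W. Zhou, The logarithmic law of random determinant, \emph{Bernoulli} 21 (2015).
\bibitem{Cha} S. Chatterjee, Fluctuations of eigenvalues and second order Poincar\'e inequalities, \emph{Probab. Theory Related Fields} 143 (2009).
\bibitem{CHBH} J. Cui, J. Hu, Z. Bai and G. Hu, On the rate of convergence in the CLT for LSS of large-dimensional sample covariance matrices, arXiv:2506.02880.
\bibitem{dlPG} V. H. de la Pe\~na and E. Gin\'e, \emph{Decoupling: From Dependence to Independence}, Springer, 1999.
\bibitem{GLZ} E. Gin\'e, R. Lata{\l}a and J. Zinn, Exponential and moment inequalities for $U$-statistics, in \emph{High Dimensional Probability II}, Birkh\"auser, 2000.
\bibitem{Gir} V. L. Girko, The central limit theorem for random determinants, \emph{Theory Probab. Appl.} 24 (1979).
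\bibitem{Got} F. G\"otze, Asymptotic expansions for bivariate von Mises functionals, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979).
\bibitem{Hall} P. Hall, \emph{Rates of Convergence in the Central Limit Theorem}, Pitman, 1982.
\bibitem{JQ} T. Jiang and Y. Qi, Likelihood ratio tests for high-dimensional normal distributions, \emph{Scand. J. Statist.} 42 (2015).
\bibitem{JY} T. Jiang and F. Yang, Central limit theorems for classical likelihood ratio tests for high-dimensional normal distributions, \emph{Ann. Statist.} 41 (2013).
\bibitem{JX} M. Junge and Q. Xu, Noncommutative Burkholder/Rosenthal inequalities, \emph{Ann. Probab.} 31 (2003).
\bibitem{LS} V. P. Leonov and A. N. Shiryaev, On a method of calculation of semi-invariants, \emph{Theory Probab. Appl.} 4 (1959).
\bibitem{LSSX} S.-H. Liu, Q.-M. Shao, H. Shi and J.-Y. Xu, Universality transitions in the logarithmic law of random determinants beyond the fourth moment, arXiv:2609.11688.
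\bibitem{Mau} J. W. Mauchly, Significance test for sphericity of a normal $n$-variate distribution, \emph{Ann. Math. Statist.} 11 (1940).
\bibitem{NV} H. H. Nguyen and V. Vu, Random matrices: law of the determinant, \emph{Ann. Probab.} 42 (2014).
\bibitem{PZ} G. M. Pan and W. Zhou, Central limit theorem for signal-to-interference ratio of reduced rank linear receiver, \emph{Ann. Appl. Probab.} 18 (2008).
\bibitem{Pet} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.
\bibitem{RV} M. Rudelson and R. Vershynin, Hanson--Wright inequality and sub-Gaussian concentration, \emph{Electron. Commun. Probab.} 18 (2013).
\bibitem{SN} T. Sato and T. Nakagawa, Edgeworth expansions in sphericity testing under high-dimensional two-step monotone incomplete data and their computable error bounds, arXiv:2603.29120.
\bibitem{Tal} M. Talagrand, A new look at independence, \emph{Ann. Probab.} 24 (1996).
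\bibitem{Wak} H. Wakaki, Error bounds for high-dimensional Edgeworth expansions for some tests on covariance matrices, Technical Report 07-04, Hiroshima University, 2007.
\bibitem{WY} Q. Wang and J. Yao, On the sphericity test with large-dimensional observations, \emph{Electron. J. Statist.} 7 (2013), 2164--2192.
\bibitem{WHP} X. Wang, X. Han and G. Pan, The logarithmic law of sample covariance matrices near singularity, \emph{Bernoulli} 24 (2018).
\end{thebibliography}

\end{document}
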